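# Counting injections into a box: a short proof of the Maia–Méndez product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The final theorem of Maia and Méndez's *On the arithmetic product of combinatorial species* counts the structures of the modified arithmetic product of $k$ species. It contains Pittel's formula for tuples of set partitions with trivial meet, and the enumeration of 0–1 matrices with no zero row or column. We prove it directly from the definition, for all $k$ at once, by counting the injections of a set into a box. The proof uses no species identities, no composition of power series and no inversion. The same count gives a version for cycle index series and a short proof of the type B analogue due to Chen and Wang.

## 1. The theorem

Write $[n]=\{1,\dots,n\}$. Let $(r)_m=r(r-1)\cdots(r-m+1)$, the number of injections of an $m$-set into an $r$-set. A partition $\pi$ is regarded as the set of its blocks, so $|\pi|$ is its number of blocks.

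A *species* $M$ assigns a finite set $M[U]$ to each finite set $U$, functorially in bijections. Its generating series is $M(x)=\sum_m |M[m]|\,x^m/m!$.

Call a tuple $(\pi_1,\dots,\pi_k)$ of partitions of $U$ *separating* if any two distinct points lie in different blocks of some $\pi_j$. Equivalently, the meet $\pi_1\wedge\dots\wedge\pi_k$ is the partition into singletons. These are the "$k$-partial rectangles" of [MM]. The *modified arithmetic product* $P=M_1\,\widetilde\boxdot\cdots\widetilde\boxdot\,M_k$ is the species

$$
P[U]=\bigsqcup_{(\pi_1,\dots,\pi_k)\ \text{separating}} M_1[\pi_1]\times\dots\times M_k[\pi_k]. \tag{1}
$$

The *arithmetic product* of power series is given by $x^r\boxdot x^s=x^{rs}$ for $r,s\ge1$, extended bilinearly. Constant terms are discarded.

**Theorem 1** ([MM, Theorem 5.5]). *Let $M_1,\dots,M_k$ be species with $M_j(x)=F_j(1+x)$, where $F_j(y)=\sum_{r\ge0}c_j(r)y^r$. That is, comparing coefficients of $x^m/m!$, suppose that*

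$$
|M_j[m]|=\sum_{r\ge0}c_j(r)\,(r)_m\qquad\text{for all }m\ge0. \tag{2}
$$

*Then for every $n\ge0$,*

$$
|P[n]|=\sum_{r_1,\dots,r_k\ge0}c_1(r_1)\cdots c_k(r_k)\,(r_1\cdots r_k)_n, \tag{3}
$$

*and this series converges absolutely. Moreover $|P[0]|=\prod_j|M_j[0]|$, and for $n\ge1$,*

$$
|P[n]|=\sum_{l\ge n}\frac1{(l-n)!}\left[\frac{x^l}{l!}\right](F_1\boxdot\cdots\boxdot F_k)(x). \tag{4}
$$

In [MM], $c_j(r)$ is written $b^{(j)}_r/r!$, and no mode of convergence is specified. Hypothesis (2) is the weakest possible reading, since for $k=1$ it is the conclusion (3). It holds, by termwise differentiation, whenever the expansion is valid in a neighbourhood of $x=0$.

The arXiv text prints $[x^n/n!]$ in (4). This is a misprint: for $k=2$, $n=1$ and $M_j(x)=e^x$ it would give $1/e$ instead of $1$. The special case in their Corollary 5.3 has the correct index.

I take Theorem 1 as the main theorem of [MM]. It is their last and most general enumeration theorem, it contains their Theorems 5.3 and 5.4, and it is the generalization of Pittel's work announced in their abstract. Their two remaining theorems are treated in Section 6.

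## 2. Earlier proofs, and what is new

**The general theorem.** Maia and Méndez prove the case $M_j(x)=e^x$ by their "shift trick", and say that the general case follows without much extra effort. I know of no other treatment of the general case. Their argument has five steps.

1. Reduce to two factors using the associativity of $\widetilde\boxdot$, which is stated without proof.
2. Prove the species isomorphism $(M\,\widetilde\boxdot\,N)(E_+)\cong M(E_+)\times N(E_+)$, where $E_+$ is the species of nonempty sets.
3. Deduce that on generating series $\widetilde\boxdot$ is the Hadamard product conjugated by the substitutions $e^x-1$ and $\log(1+x)$, and so is distributive.
4. Obtain $(1+x)^r\,\widetilde\boxdot\,(1+x)^s=(1+x)^{rs}$ from a second species isomorphism.
5. Distribute over infinite sums of powers of $1+x$. These sums do not converge as formal power series, and the interchange is not discussed.

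**Set partitions.** The case $M_j(x)=e^x$ is due to Pittel [P]. The shortest earlier route I know starts by classifying all $k$-tuples of partitions by their meet, which gives Canfield's identity [C]. Stirling inversion then gives Wilf's formula $\sum_m s(n,m)B_m^k$, where $B_m$ is the Bell number (see [CW], and [CGM] for permutation groups). Finally one inserts Dobiński's formula for each factor $B_m$ and resums.

**Matrices.** For two factors with $M_j(x)=1/(1-x)$, Cameron, Prellberg and Stark [CPS, Section 2] give a direct proof. They delete the zero rows and columns of a 0–1 matrix and sum against geometric weights.

**What is new.** Section 3 shows that one finite count, identity (5), proves the whole of Theorem 1. Steps 1–3 disappear, step 4 is reduced to that count, and step 5 becomes the termwise addition of finitely many convergent series. Stirling inversion and Dobiński's formula are not needed either. The proof for all $k$ and all species has the same two steps as the usual proof of Dobiński's formula alone.

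The ingredients have precedents. Sorting maps by their kernels and then applying a linear functional is Rota's method for the Bell numbers [R]. For $k=2$, identity (5) is the numerical content of step 4, it is equivalent to the matrix count in [CPS], and its coefficients are studied in [OW]. In the case treated in [CPS], our proof is a labelled form of theirs. The contribution is the observation that the general theorem needs nothing more.

## 3. Proof of Theorem 1

The *kernel* of a map is the partition of its domain into nonempty fibres.

**Count.** There are $(r_1\cdots r_k)_n$ injections
$$f=(f_1,\dots,f_k):[n]\to[r_1]\times\dots\times[r_k].$$
A map $f$ is injective exactly when the kernels of $f_1,\dots,f_k$ form a separating tuple. There are $(r_j)_{|\pi_j|}$ maps $f_j$ with a given kernel $\pi_j$, since such a map assigns distinct values to the blocks. Hence

$$
(r_1\cdots r_k)_n=\sum_{(\pi_1,\dots,\pi_k)\ \text{separating}}(r_1)_{|\pi_1|}\cdots(r_k)_{|\pi_k|}. \tag{5}
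$$

**Sum.** Multiply (5) by $c_1(r_1)\cdots c_k(r_k)$ and sum over $r_1,\dots,r_k$ in turn. The right side of (5) has finitely many terms, and by (2) each factor $(r_j)_{|\pi_j|}$ becomes $|M_j[\pi_j]|$. By (1), the result is $|P[n]|$. This proves (3).

**Convergence and regrouping.** The series (2) with $m=n+2$ has bounded terms, so $c_j(r)=O(r^{-n-2})$. Since $0\le(r_1\cdots r_k)_n\le r_1^n\cdots r_k^n$, the series (3) converges absolutely. We may therefore group its terms by $l=r_1\cdots r_k$. This gives (4), because $(l)_n$ equals $l!/(l-n)!$ for $l\ge n$ and vanishes for $l<n$. The value of $|P[0]|$ is immediate from (1). ∎

## 4. Special cases and remarks

**Pittel's formula** ([P]; [MM, Theorem 5.4]). Let every $M_j$ be the species of sets. Then $M_j(x)=e^{-1}e^{1+x}$, so $c_j(r)=e^{-1}/r!$. The number of separating $k$-tuples of partitions of $[n]$ is therefore

$$
e^{-k}\sum_{r_1,\dots,r_k\ge0}\frac{(r_1\cdots r_k)_n}{r_1!\cdots r_k!}.
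$$

**Matrices** ([MM, Theorem 5.3]). Let $M_1$ and $M_2$ be the species of linear orders of sizes $a$ and $b$. Their series are $((1+x)-1)^a$ and $((1+x)-1)^b$. Reading blocks as rows and columns, an element of $P[n]$ is an $a\times b$ matrix of zeros and ones, with no zero row or column, whose ones are labelled bijectively by $[n]$. Dividing (3) by $n!$ removes the labels, so the number of such matrices with $n$ ones is

$$
\sum_{r,s}(-1)^{a+b-r-s}\binom ar\binom bs\binom{rs}{n}.
$$

**A finite formula for arbitrary species.** For a fixed $n$, the derivation of (3) uses (2) only for $m\le n$. So we may truncate $M_j(x)$ at degree $n$ and expand that polynomial in powers of $1+x$. Thus (3) holds for all species, as a finite sum, with

$$
c_j(r)=\sum_{m=r}^n\frac{(-1)^{m-r}\,|M_j[m]|}{r!\,(m-r)!}.
$$

**Iterated products.** Associativity is not needed even if one defines $P$ by iterating the binary product. The case $k=2$ says that $M_1\,\widetilde\boxdot\,M_2$ again satisfies (2), with $c(l)=\sum_{rs=l}c_1(r)c_2(s)$. Induction gives (3) for every bracketing.

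## 5. The same count with symmetry

This section gives two extensions. Neither is needed for Theorem 1.

### Cycle index series

Let $\sigma$ be a permutation of a finite set $U$, with $\sigma_i$ cycles of length $i$. Put

$$
\mathbf x^\sigma=\prod_i x_i^{\sigma_i},\qquad (1+\mathbf x)^\sigma=\prod_i(1+x_i)^{\sigma_i},\qquad z_\sigma=\prod_i i^{\sigma_i}\sigma_i!,
$$

and give $x_i$ degree $i$. The cycle index series of $M$ is $Z_M=\sum_\sigma\operatorname{fix}M[\sigma]\,\mathbf x^\sigma/z_\sigma$. Here the sum is over cycle types, and $\operatorname{fix}M[\sigma]$ is the number of structures fixed by $\sigma$. Write $\alpha\times\beta$ for the coordinatewise permutation of a product set.

**Theorem 2.** *Suppose that, up to degree $n$, each $Z_{M_j}$ equals a finite sum $\sum_\alpha c_j(\alpha)(1+\mathbf x)^\alpha$. Then, up to degree $n$,*

$$
Z_P=\sum_{\alpha^{(1)},\dots,\alpha^{(k)}}c_1(\alpha^{(1)})\cdots c_k(\alpha^{(k)})\,(1+\mathbf x)^{\alpha^{(1)}\times\dots\times\alpha^{(k)}}. \tag{6}
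$$

Such expansions always exist: truncate $Z_{M_j}$ and write $x_i=(1+x_i)-1$.

*Proof.* For a permutation $\alpha$ of a finite set $A$, let $(\alpha)_\sigma$ be the number of injections $f:U\to A$ with $f\sigma=\alpha f$. Such an injection maps the $i$-cycles of $\sigma$ onto distinct $i$-cycles of $\alpha$, each in one of $i$ ways. Hence $(\alpha)_\sigma=z_\sigma\prod_i\binom{\alpha_i}{\sigma_i}$, which is the coefficient of $\mathbf x^\sigma/z_\sigma$ in $(1+\mathbf x)^\alpha$. The hypothesis therefore says that

$$
\operatorname{fix}M_j[\sigma]=\sum_\alpha c_j(\alpha)\,(\alpha)_\sigma\qquad\text{whenever }|U|\le n.
$$

The kernel $\pi$ of an equivariant map is $\sigma$-invariant. The equivariant maps with kernel $\pi$ correspond to the equivariant injections defined on $\pi$, which carries the induced permutation $\sigma^\pi$. So the count (5) becomes

$$
(\alpha^{(1)}\times\dots\times\alpha^{(k)})_\sigma=\sum_{\substack{(\pi_1,\dots,\pi_k)\ \text{separating}\\ \text{each }\pi_j\ \sigma\text{-invariant}}}\ \prod_j(\alpha^{(j)})_{\sigma^{\pi_j}}.
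$$

Multiply by $\prod_jc_j(\alpha^{(j)})$ and sum. The left side becomes the coefficient of $\mathbf x^\sigma/z_\sigma$ on the right of (6). The right side becomes $\sum\prod_j\operatorname{fix}M_j[\sigma^{\pi_j}]$, which is $\operatorname{fix}P[\sigma]$ by (1). ∎

In [MM], $Z_P$ is determined only implicitly, by a plethystic equation. Related work of Ryba [Ry] studies the restriction of stable characters from $S_{ab}$ to $S_a\times S_b$.

The leading term of (6) is the formula $Z_{M\boxdot N}=Z_M\boxdot Z_N$ of [MM, Proposition 2.4]. Here $M[\varnothing]=N[\varnothing]=\varnothing$, and $\mathbf x^\alpha\boxdot\mathbf x^\beta=\mathbf x^{\alpha\times\beta}$. The species $M\boxdot N$ is the part of $M\,\widetilde\boxdot\,N$ in which every block of $\pi_1$ meets every block of $\pi_2$.

To see this, assume by additivity that $M$ and $N$ are concentrated in sizes $a,b\ge1$. Then $M\boxdot N$ is the part of $M\,\widetilde\boxdot\,N$ of size $ab$. Writing $x_i=(1+x_i)-1$ expands $Z_M$ using only permutations $\alpha$ of at most $a$ points. For those of exactly $a$ points, $c_1(\alpha)$ is the coefficient of $\mathbf x^\alpha$ in $Z_M$. The same holds for $N$ and $b$. So the part of (6) of degree $ab$ is $Z_M\boxdot Z_N$.

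### Partitions of type B

A *$B_n$-partition* is a partition of $\{\pm1,\dots,\pm n\}$ whose blocks are permuted by negation, with at most one block fixed. Chen and Wang prove the following, their main result, by several pages of coefficient extraction and inclusion–exclusion.

**Theorem 3** ([CW]). *The number of separating $k$-tuples of $B_n$-partitions is*

$$
e^{-k/2}\sum_{r_1,\dots,r_k\ge0}\frac{2^n(R)_n}{\prod_j2^{r_j}r_j!},\qquad\text{where } 2R+1=\prod_j(2r_j+1).
$$

*Proof.* Call a map *odd* if $f(-u)=-f(u)$. The nonzero points of the box $\prod_j\{-r_j,\dots,r_j\}$ form $R$ antipodal pairs. So there are $2^n(R)_n$ odd injections of $\{\pm1,\dots,\pm n\}$ into this box.

The kernel of each coordinate is a $B_n$-partition. If a $B_n$-partition $\pi$ has $m(\pi)$ pairs of non-fixed blocks, it is the kernel of $2^{m(\pi)}(r)_{m(\pi)}$ odd maps into $\{-r,\dots,r\}$. Summing over separating tuples of $B_n$-partitions,

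$$
2^n(R)_n=\sum_{(\pi_1,\dots,\pi_k)}\ \prod_j2^{m(\pi_j)}(r_j)_{m(\pi_j)}.
$$

Multiply by $\prod_je^{-1/2}/(2^{r_j}r_j!)$ and sum over the $r_j$. Each factor on the right becomes $e^{-1/2}\sum_{r\ge m}2^{m-r}/(r-m)!=1$. ∎

## 6. The two remaining theorems of Maia and Méndez

These two isomorphisms are no longer needed for the enumeration. I include them so that all five theorems of [MM] are proved here. The bijections are those of [MM].

**[MM, Theorem 5.1].** *For an oligomorphic permutation group $G$ on $A$, let $F_G[U]$ be the set of $G$-orbits of injections $U\to A$. If $H$ is oligomorphic on $B$, and $G\times H$ acts on $A\times B$, then $F_{G\times H}\cong F_G\,\widetilde\boxdot\,F_H$.*

*Proof.* The argument for (5) gives a bijection

$$
\operatorname{Inj}(U,A\times B)\cong\bigsqcup_{(\pi,\tau)\ \text{separating}}\operatorname{Inj}(\pi,A)\times\operatorname{Inj}(\tau,B)
$$

for arbitrary sets $A$ and $B$. It commutes with $G\times H$ and with relabelling of $U$. Take orbits. ∎

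**[MM, Theorem 5.2].** *$P(E_+)\cong M_1(E_+)\times\dots\times M_k(E_+)$, where an $M(E_+)$-structure on $U$ is a partition of $U$ with an $M$-structure on its set of blocks.*

*Proof.* Let $\pi_1,\dots,\pi_k$ be any partitions of $U$, with meet $\eta$. Their blocks are unions of blocks of $\eta$, so they can be viewed as partitions of the set $\eta$, and as such they are separating. Conversely, for any partition $\eta$ of $U$, a separating tuple of partitions of $\eta$ gives, by taking unions, a tuple of partitions of $U$ with meet $\eta$. These constructions are mutually inverse and commute with relabelling. Transport the $M_j$-structures along the resulting bijections between sets of blocks. ∎

## References

- **[C]** E. R. Canfield, Meet and join within the lattice of set partitions, *Electron. J. Combin.* 8 (2001), R15.
- **[CGM]** P. J. Cameron, D. A. Gewurz and F. Merola, Product action, *Discrete Math.* 308 (2008), 386–394.
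- **[CPS]** P. Cameron, T. Prellberg and D. Stark, Asymptotics for incidence matrix classes, arXiv:math/0510155.
- **[CW]** W. Y. C. Chen and D. G. L. Wang, Minimally intersecting set partitions of type B, arXiv:0910.0905.
- **[MM]** M. Maia and M. Méndez, On the arithmetic product of combinatorial species, arXiv:math/0503436. Numbering follows the arXiv text.
- **[OW]** B. Osgood and W. Wu, Falling factorials, generating functions, and conjoint ranking tables, *J. Integer Seq.* 12 (2009), Article 09.7.8.
- **[P]** B. Pittel, Where the typical set partitions meet and join, *Electron. J. Combin.* 7 (2000), R5.
- **[R]** G.-C. Rota, The number of partitions of a set, *Amer. Math. Monthly* 71 (1964), 498–504.
- **[Ry]** C. Ryba, Kronecker comultiplication of stable characters and restriction from $S_{mn}$ to $S_m\times S_n$, arXiv:2112.01456.
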